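\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Gaussian random magnetic fields]{Density of states and Anderson localization for Gaussian magnetic fields in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
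\keywords{integrated density of states, random magnetic fields, Wegner estimate, localization}

\begin{abstract}
We study $(-i\nabla-A)^2$ on $\RR^d$, $d\ge2$, when the magnetic field is a moving average of white noise with a compactly supported $C^2$ kernel. In the plane the kernel is arbitrary. In higher dimensions it satisfies a rank condition which holds for isotropic fields. We prove a Wegner estimate, averaged over the size of the box, at all positive energies. For centred fields the integrated density of states is then locally H\"older continuous on $(0,\infty)$ with every exponent below one.

We deduce that the spectrum near zero is pure point, with exponentially decaying eigenfunctions. The proof adapts a scaling argument which Lenz, Peyerimhoff, Post and Veseli\'c used for random metrics.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is a quantum particle in $\RR^d$ which moves in a random magnetic field and feels no other force. We ask two questions. How regular is its integrated density of states (IDS), the number of states per unit volume below a given energy? And are its states of low energy localized?

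Both questions lead to a \emph{Wegner estimate} \cite{We}, that is, a bound on the expected number of finite volume eigenvalues in a short interval. Together with a Lifshitz tail, such a bound is the input of the multiscale proof of localization \cite{FS,DK}. For Gaussian electric potentials it follows from the monotone dependence of the eigenvalues on the potential, see \cite{FLM,HLMW}. The derivative of an eigenvalue with respect to a vector potential, in contrast, is the current of the eigenfunction. It has no sign and may vanish identically. Lifshitz tails for random magnetic fields have been known since \cite{Na,U1}. Localization at spectral edges is expected in general \cite[Sec.~5.2]{Er}, but has been proved only for special models.

For stationary random vector potentials there are Wegner estimates in the gaps of a background operator \cite{HK,GHK}; see \cite{U2,U3} for related results. These do not reach the purely magnetic operator, whose background $-\Delta$ has no gap at positive energies. Lattice models are treated in \cite{KNNN,EH2}. The closest results to ours concern the plane. Erd\H os and Hasler \cite{EH1} proved a Wegner estimate at all energies, and localization at the bottom of the spectrum, for fields which have a positive lower bound and random modes on arbitrarily short scales. Ueki \cite{U4} combined their method with Malliavin calculus to treat Gaussian fields generated by special kernels of finite smoothness. These estimates contain a high power of the volume. To our knowledge, neither a Wegner estimate nor localization was known for purely magnetic centred disorder in dimension $d\ge3$, or for infinitely smooth Gaussian fields with compactly supported covariance in the plane.

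Our main results are a Wegner estimate (Theorem~\ref{t-W}) and localization (Theorem~\ref{t-loc}) for the Gaussian model GMF of Definition~\ref{d-GMF}. They hold in every dimension $d\ge2$. The kernel may be $C^\infty$, and no lower bound on the field or on its spectral density is assumed. For centred fields the Wegner estimate is linear in the volume and in the length of the interval, up to a factor which grows more slowly than any power.

The key idea comes from Lenz, Peyerimhoff, Post and Veseli\'c \cite{LPPV}. In their model of random metrics, a common shift of all coupling constants multiplies the metric by a constant, and therefore rescales the spectrum. Away from zero this replaces monotonicity. An integration by parts then reduces the Wegner estimate to bounds on the spectral shift caused by one coupling constant. This is an instance of Klopp's vector field method \cite{Kl}.

A magnetic field has no coupling constant which rescales the metric. However, white noise is invariant under dilations, so a change of the unit of length amounts to a deformation of the kernel. (Dilations of Poisson configurations were used for other purposes in \cite{Sz}.) We show that this deformation is produced by a linear vector field on the space of noises, up to a vector potential so small that the scaling term absorbs it. We then integrate by parts in a Haar basis, whose elements carry no flux and so act locally.

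Section~\ref{s-model} contains the model and the results. The Wegner estimate is proved in Section~\ref{s-W} and localization in Section~\ref{s-loc}. The first of these proofs uses two deterministic propositions, which are established in Sections~\ref{s-shift} and~\ref{s-dec}. The appendix lists the standard facts (A1)--(A6) that we use.

\section{Model and results}\label{s-model}

Let $d\ge2$, $\Lambda_s(x)=x+(-s,s)^d$ and $\Lambda_s=\Lambda_s(0)$. A \emph{magnetic field} is a continuous real $2$-form $B$ with $dB=0$. A \emph{vector potential} for it is a continuous real $1$-form $A$ with $dA=B$. Derivatives are taken in the sense of distributions. For open $U\subset\RR^d$, let $H_U(A)$ be the operator given by the closure of the form $\|(\nabla-iA)\psi\|^2$ on $C_c^\infty(U)$. If $U$ is a cube or $\RR^d$, it depends only on $B|_U$ up to a gauge transformation, see (A1), and we also write $H_U(B)$. We put $\hat u(k)=\int e^{-ik\cdot x}u(x)\,dx$.

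\begin{dfn}\label{d-GMF}
A random field $B$ is called a \emph{Gaussian magnetic field} (GMF) if
\[
B=B_0+u*W=B_0+\sum_{j=1}^M u_j*W_j ,
\]
where the following conditions hold.
\begin{enumerate}
\item[(G1)] $W_1,\dots,W_M$ are independent real white noises on $\RR^d$.
\item[(G2)] The \emph{kernel} $u=(u_1,\dots,u_M)$ consists of closed real $2$-forms of class $C^2$, supported in the unit ball.
\item[(G3)] For some $k\ne0$ the forms $\hat u_1(k),\dots,\hat u_M(k)$ span a space of dimension $d-1$.
\item[(G4)] $B_0$ is constant. Either $B_0=0$, or $d=2$ and $\int u\ne0$.
\end{enumerate}
\end{dfn}

The radius in (G2) only fixes the unit of length. Since $u_j$ is closed, $\hat u_j(k)$ lies in $V_k:=k\wedge\CC^d$, which has dimension $d-1$. Thus (G3) says that the rank of $\hat u(k)\colon\CC^M\to V_k$ is maximal for some $k$.

\begin{exm}
For $d=2$, (G3) just means $u\ne0$. For any $d$, it holds for the vector potential with components $A_j=\alpha*W_j$, where $0\ne\alpha\in C^3$ is supported in the unit ball. It also holds whenever $u\neq0$ and the law of $u*W$ is $O(d)$-invariant, because the stabilizer of $k$ acts irreducibly on $V_k$.
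\end{exm}

By (A4) the field $B$ is almost surely of class $C^1$. It is stationary, and its restriction to $\Lambda_s(x)$ depends only on the noise in $\Lambda_{s+1}(x)$. Set
\[
H=H_{\RR^d}(B),\qquad H_s=H_{\Lambda_s}(B).
\]
The IDS is the distribution function $N$ determined by
\[
\int f\,dN=\lim_{s\to\infty}\frac{\EE\Tr f(H_s)}{|\Lambda_s|}
\]
for continuous nonincreasing $f$ which vanish for large arguments. The limit exists by Dirichlet superadditivity and (A2).

Throughout, $E_1\ge1$ is an arbitrary upper bound for the energy. The constants $c,C>0$ depend only on $d$, $u$, $B_0$ and $E_1$.

\begin{thm}[Wegner estimate for GMF]\label{t-W}
Let $B$ be a GMF. For all $0<E\le E_1$, $0<\eps\le\frac14\min\{E,1\}$ and $L\ge1$,
\begin{multline*}
\frac1L\int_L^{2L}\EE\Tr\chi_{[E-\eps,E+\eps]}(H_s)\,ds\\
\le \eps\,L^d\,(1+|B_0|L)\,\exp\Bigl(C\bigl(E^{-1}\log(L/\eps)\bigr)^{2/3}\Bigr).
\end{multline*}
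\end{thm}

\begin{cor}[H\"older continuity of the IDS for GMF]\label{c-IDS}
Let $\theta=1$ if $B_0=0$, and $\theta=1/2$ otherwise. For every compact $J\subset(0,\infty)$ there is $C_J$ such that
\[
N(E+\eps)-N(E-\eps)\le\eps^\theta\exp\bigl(C_J|\log\eps|^{2/3}\bigr)
\]
for $E\in J$ and all small $\eps>0$. In particular, $N$ is locally H\"older continuous on $(0,\infty)$ with every exponent below $\theta$.
\end{cor}

For $d=2$ and $B_0\ne0$ the unperturbed IDS jumps at the Landau levels. An arbitrarily weak Gaussian field with $\int u\ne0$ thus removes all these jumps, as the random metrics of \cite{LPPV} remove the jumps of a periodic IDS.

For $x\in\ZZ^d$ write $\psi[x]=\|\psi\|_{L^2(\Lambda_{1/2}(x))}$.

\begin{thm}[Localization for GMF]\label{t-loc}
Let $B$ be a GMF. There are $E_0,c>0$ such that, almost surely, $\spec H=[0,\infty)$, the spectrum in $[0,E_0]$ is pure point, and every eigenfunction $\psi$ with eigenvalue $E\le E_0$ satisfies
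\[
\psi[x]\le C_\psi\, e^{-c\sqrt E\,|x|},\qquad x\in\ZZ^d .
\]
\end{thm}

\begin{rem}
We do not prove a Wegner estimate for a cube of fixed size. The average over $s$ appears because a dilation also moves the boundary, and it does no harm in either application. The scale invariance of the noise is essential, so the method does not cover alloy-type fields on a fixed lattice.
\end{rem}

\section{Wegner estimate for Gaussian magnetic fields}\label{s-W}

Fix $E,\eps,L$ as in Theorem~\ref{t-W} and put $\lambda=\log(L/\eps)\ge1$. Choose a nonincreasing $f\in C^1(\RR)$ which equals $1$ on $(-\infty,E-2\eps]$ and $0$ on $[E+2\eps,\infty)$, such that $|f'|\le1/\eps$, and $|f'|\ge1/(4\eps)$ on $[E-\eps,E+\eps]$. Then $\supp f'\subset[E/2,E_1+1]$. For $L/2\le s\le4L$ and any magnetic field $B$ define
\[
\Phi_s(B)=\Tr f(H_{\Lambda_s}(B)).
\]
By (A2) we have $0\le\Phi_s\le CL^d$.

Let $B'=dA'$ be a second field. The forms belonging to $A+hA'$ are an analytic family of type (B) in $h$ \cite[Ch.~VII]{Ka}. Hence the derivative of $\Phi_s$ at $B$ in the direction $B'$ exists and equals
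\[
D\Phi_s[B']=\sum_n f'(\mu_n)\,2\operatorname{Re}\bigl\langle(\nabla-iA)\psi_n,-iA'\psi_n\bigr\rangle ,
\]
where $(\mu_n,\psi_n)$ are the eigenpairs of $H_s=H_{\Lambda_s}(B)$. This expression is linear in $B'$, and
\begin{equation}\label{e-der}
|D\Phi_s[dA']|\le2\|A'\|_\infty\Tr\bigl(H_s^{1/2}|f'|(H_s)\bigr)\le C\eps^{-1}L^d\|A'\|_\infty .
\end{equation}
By (A1), $\Phi_s$ is therefore Lipschitz continuous with respect to the supremum norm of $B$ on $\Lambda_s$. From now on $B$ is the GMF.

The first lemma takes the place of the scaling identity in \cite[Lemma~5.1]{LPPV}. Define
\[
\dot u=(2+d/2)\,u+x\cdot\nabla u,\qquad \dot B=2B_0+\dot u*W ,
\]
where $x\cdot\nabla$ acts on the coefficients.

\begin{lem}\label{l-scale}
For $w\in C_c^1((L/2,4L))$,
\begin{multline*}
2\int w(s)\,\EE\Tr\bigl(H_s|f'|(H_s)\bigr)\frac{ds}s\\
=-\int w'(s)\,\EE\,\Phi_s(B)\,ds-\int w(s)\,\EE\, D\Phi_s[\dot B]\,\frac{ds}s .
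\end{multline*}
\end{lem}

\begin{proof}
The potential $e^tA(e^tx)$ has the field $e^{2t}B(e^tx)$. Its operator on $\Lambda_s$ is unitarily equivalent to $e^{2t}H_{e^ts}$. By the scale invariance of white noise, the field $e^{2t}B(e^t\cdot)$ has the same law as
\[
B_t=e^{2t}B_0+u_t*W,\qquad u_t=e^{(2+d/2)t}u(e^t\cdot).
\]
Hence $\EE\Phi_s(B_t)=\EE\Tr f(e^{2t}H_{e^ts})$, and a change of variables gives
\[
\int w(s)\,\EE\Phi_s(B_t)\frac{ds}s=\int w(e^{-t}s)\,\EE\Tr f(e^{2t}H_s)\frac{ds}s .
\]
Since $u\in C^2_c$, we have $\|u_t-u-t\dot u\|_{H^1}=o(t)$. So (A4) shows that the supremum of $|B_t-B-t\dot B|$ on $\Lambda_{4L}$ has expectation $o(t)$. As $\Phi_s$ is Lipschitz, the left side has the derivative $\int w\,\EE D\Phi_s[\dot B]\,ds/s$ at $t=0$. Differentiating the right side and using $f'\le0$ gives the claim.
\end{proof}

To bound the last term in Lemma~\ref{l-scale}, we write $\dot B$ as a variation of the noise plus a small error. The following proposition is proved in Section~\ref{s-dec}.

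\begin{prp}\label{p-dec}
There is $K_0\ge2$ such that for every $K\ge K_0$ we can write
\[
\dot u=u*\tau+da .
\]
Here $\tau\in L^2(\RR^d;\RR^{M\times M})$, $a$ is an $M$-tuple of real $1$-forms, and
\[
\supp\hat\tau\subset\{|k|\le K\},\qquad \|\hat\tau\|_\infty\le e^{CK\log K},\qquad \|a\|_{H^1}\le C/K .
\]
\end{prp}

We also need a bound on the spectral shift which is uniform in the vector potentials. It is proved in Section~\ref{s-shift}. Let $Z^\rho$ denote the open $\rho$-neighbourhood of a set $Z$.

\begin{prp}\label{p-shift}
Let $U\subset\RR^d$ be bounded and open, let $Z$ be closed, and let $U'$ be $U$ or $U\setminus Z$. Let $A,A'$ be continuous on $\overline U$ and equal on $U\setminus Z$. Let $g\colon\RR\to[0,1]$ be nonincreasing, with Lipschitz constant $1/\eps$, and zero on $[E_1+1,\infty)$. Then, for every $\nu\ge1$,
\[
\bigl|\Tr g(H_U(A))-\Tr g(H_{U'}(A'))\bigr|\le C\nu^{d/2}\,|U\cap Z^{4\sqrt\nu}|+C\eps^{-1}e^{-\nu}|U| .
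\]
\end{prp}

In the plane, changing the noise in one cell may change the total flux, and then the vector potential cannot be changed locally. This is why the next proof uses functions of mean zero on all scales.

\begin{lem}\label{l-ibp}
Let $K,\tau$ be as in Proposition~\ref{p-dec} and $X=\tau*W$. For $L/2\le s\le4L$,
\[
|\EE D\Phi_s[u*X]|\le CL^d\lambda^{d+1}K^{d/2}\|\hat\tau\|_\infty,\qquad
|\EE D\Phi_s[B_0]|\le C|B_0|L^{d+1}.
\]
\end{lem}

\begin{proof}
Choose a cube $Q\supset\Lambda_{4L+1}$ of side $2^n\le CL$. We have the orthogonal Haar decomposition
\[
L^2(Q;\RR^M)=\cH_0\oplus\bigoplus_P\cH_P ,
\]
where $P$ runs over the dyadic subcubes of $Q$ of side at least one. The space $\cH_0$ consists of the constants. If $P$ has side at least two, $\cH_P$ consists of the functions supported in $P$ which have mean zero and are constant on each of the $2^d$ children of $P$. If $P$ has side one, $\cH_P$ consists of all functions of mean zero supported in $P$.

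Let $(e_\alpha)$ be an orthonormal basis adapted to this decomposition, and put
\[
\xi_\alpha=W(e_\alpha),\qquad X_\alpha=\int X\cdot e_\alpha,\qquad T_{\alpha\beta}=\EE[X_\alpha\xi_\beta].
\]
On $\Lambda_s$ we have $u*X=u*(1_QX)$. The functional $e\mapsto D\Phi_s[u*e]$ is bounded on $L^2(Q;\RR^M)$ by a deterministic constant. Consequently
\begin{equation}\label{e-sum}
\EE D\Phi_s[u*X]=\sum_\alpha\EE\bigl[X_\alpha\,D\Phi_s[u*e_\alpha]\bigr].
\end{equation}

For a finite set $S$ of indices define
\[
e_S=\sum_{\alpha\in S}\xi_\alpha e_\alpha,\qquad \delta_S=\sum_{\alpha\in S}(\xi_\alpha X_\alpha-T_{\alpha\alpha}).
\]
The field $B-u*e_S$ and the variables $X_\alpha-\sum_{\beta\in S}T_{\alpha\beta}\xi_\beta$ are jointly independent of $(\xi_\beta)_{\beta\in S}$. Thus $\EE[\Phi_s(B-u*e_S)\,\delta_S]=0$, and Gaussian integration by parts in each $\xi_\alpha$ gives
\begin{equation}\label{e-ibp}
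\sum_{\alpha\in S}\EE\bigl[X_\alpha D\Phi_s[u*e_\alpha]\bigr]
=\EE\bigl[\bigl(\Phi_s(B)-\Phi_s(B-u*e_S)\bigr)\delta_S\bigr].
\end{equation}
By Wick's formula,
\[
\EE\delta_S^2=\sum_{\alpha\in S}\EE X_\alpha^2+\sum_{\alpha,\beta\in S}T_{\alpha\beta}T_{\beta\alpha}\le2\sum_{\alpha\in S}\EE X_\alpha^2 .
\]
Suppose that all $e_\alpha$, $\alpha\in S$, lie in one summand of the decomposition. Then
\begin{equation}\label{e-var}
\EE\delta_S^2\le CK^d\|\hat\tau\|_\infty^2 .
\end{equation}
Indeed, for a unit cube $P$ we have $\sum_S\EE X_\alpha^2\le\EE\int_P|X|^2=\|\tau\|_2^2$. All other summands have dimension at most $2^dM$, and $\EE X_\alpha^2\le\|\hat\tau\|_\infty^2$.

Next let $e\in\cH_P$. Denote by $e^{(i)}$ the function on $P$ obtained by averaging $e$ over the first $i$ coordinates, so that $e^{(0)}=e$ and $e^{(d)}=0$. Let $v_i$ be the primitive of $e^{(i-1)}-e^{(i)}$ in the variable $x_i$ which vanishes outside $P$. Then $e=\sum_i\partial_iv_i$ on $\RR^d$. Since $u$ is closed, Cartan's formula gives $\partial_iu=d(\iota_iu)$, where $\iota_i$ is contraction with the $i$th coordinate vector. Therefore
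\[
u*e=d\Bigl(\sum_i(\iota_iu)*v_i\Bigr).
\]
This potential is continuous and is supported within distance one of $P$. Proposition~\ref{p-shift} with $\nu=(d+1)\lambda$ now yields
\[
|\Phi_s(B)-\Phi_s(B-u*e)|\le C|P|\lambda^d\qquad\text{for all }e\in\cH_P .
\]
For $e\in\cH_0$ we use the trivial bound $CL^d$.

By \eqref{e-ibp} and \eqref{e-var}, the summand $\cH_P$ contributes at most $C|P|\lambda^dK^{d/2}\|\hat\tau\|_\infty$ to \eqref{e-sum}. For unit cubes this follows by letting $S$ exhaust the basis. Since $\sum_P|P|=(n+1)|Q|\le C\lambda L^d$, the first bound follows.

If $B_0\ne0$, then by (G4) we have $d=2$ and $B_0=u*(b1_Q)$ on $\Lambda_s$ for some $b\in\RR^M$ with $|b|\le C|B_0|$. Integration by parts gives $\EE D\Phi_s[B_0]=\EE[\Phi_s(B)W(b1_Q)]$. This is at most $CL^d|b|\,|Q|^{1/2}$ in modulus, which proves the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-W}]
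Put $\Theta=\lambda/E\ge1/E_1$ and $K=K_1\Theta^{1/2}$, with a large constant $K_1\ge K_0E_1^{1/2}$. By Proposition~\ref{p-dec},
\[
\dot B=2B_0+u*X+dA',\qquad X=\tau*W,\quad A'=a*W .
\]
Let $Y=\sup_{\Lambda_{4L}}|A'|$. By (A4), $\PP(Y>y)\le CL^de^{-cK^2y^2}$. If $K_1$ is large enough, it follows that
\[
\EE\bigl(Y-\sqrt E/4\bigr)_+\le CL^de^{-cK^2E}=CL^d(\eps/L)^{cK_1^2}\le C\eps .
\]
For $\mu\in\supp f'$ we have $\frac12\sqrt E\,\mu^{1/2}\le\mu$. Inserting $Y\le\sqrt E/4+(Y-\sqrt E/4)_+$ into \eqref{e-der}, we obtain
\begin{equation}\label{e-absorb}
\EE|D\Phi_s[dA']|\le\EE\Tr\bigl(H_s|f'|(H_s)\bigr)+CL^d .
\end{equation}

Apply Lemma~\ref{l-scale} with $0\le w\le1$, $w=1$ on $[L,2L]$ and $|w'|\le C/L$. The term containing $w'$ is at most $CL^d$. The trace in \eqref{e-absorb} is absorbed by the left side, because of the factor $2$ there. Together with Lemma~\ref{l-ibp} this gives
\[
\int_L^{2L}\EE\Tr\bigl(H_s|f'|(H_s)\bigr)\frac{ds}s\le CL^d\bigl(|B_0|L+\lambda^{d+1}K^{d/2}e^{CK\log K}\bigr).
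\]
On $[E-\eps,E+\eps]$ we have $\mu|f'(\mu)|\ge E/(8\eps)$. Finally $1/E\le\Theta$, $\lambda\le E_1\Theta$ and $K\log K\le C\Theta^{2/3}$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-IDS}]
Divide $U=\Lambda_{ns}$ into $n^d$ translates of $\Lambda_s$, and let $Z$ be the union of their faces. Then $|U\cap Z^{4\sqrt\nu}|\le C|U|\sqrt\nu/s$. We apply Proposition~\ref{p-shift} with $U'=U\setminus Z$ and $\nu=2|\log\eps|$, take expectations, and let $n\to\infty$. For $g$ as in that proposition,
\[
\Bigl|\int g\,dN-\frac{\EE\Tr g(H_s)}{|\Lambda_s|}\Bigr|\le\frac{C|\log\eps|^{d}}s+C\eps .
\]
Choose two such functions with $\chi_{[E-\eps,E+\eps]}\le g_+-g_-\le\chi_{[E-2\eps,E+2\eps]}$. Now average over $s\in[L,2L]$ with $L=\eps^{-\theta}$, and use Theorem~\ref{t-W}.
\end{proof}

\section{Localization near zero}\label{s-loc}

We follow the multiscale scheme of von Dreifus and Klein \cite{DK}, with a descent through concentric cubes as in \cite{CS}. We give the details, since our Wegner estimate is averaged over the cubes and deteriorates near zero. In this section $E_1=1$ and $|\cdot|$ is the maximum norm on $\RR^d$.

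We begin with a Lifshitz tail bound of the kind found in \cite{Na,U1}.

\begin{lem}\label{l-lif}
For $s\ge1$ and all small $E>0$,
\[
\PP(\inf\spec H_s\le E)\le Cs^d\exp(-cE^{-d/2}).
\]
\end{lem}

\begin{proof}
For $z\in3\ZZ^d$ let $\mu_z$ be the lowest Neumann eigenvalue of $-(\nabla-iA)^2$ on $\Lambda_{1/2}(z)$. These variables are independent and identically distributed. If $\mu_z=0$, the ground state satisfies $\nabla\psi=iA\psi$. It then has constant modulus, so $A$ is exact and $B=0$ on the cube. Hence there is $v>0$ with $p:=\PP(\mu_z\ge v)>0$.

Tile $\RR^d$ by cubes $P$ of side $3n$, each containing $n^d$ of these unit cubes. With probability at least $1-e^{-cn^d}$, the union $D\subset P$ of those with $\mu_z\ge v$ has volume at least $pn^d/2$. In that case the Poincar\'e inequality and (A2) give
\[
\|\psi\|^2_{L^2(P)}\le Cn^2\|\nabla|\psi|\|^2_{L^2(P)}+C\|\psi\|^2_{L^2(D)}\le Cn^2\|(\nabla-iA)\psi\|^2_{L^2(P)} .
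\]
Sum over the at most $Cs^d$ cubes $P$ which meet $\Lambda_s$, and take $n=\lfloor cE^{-1/2}\rfloor$.
\end{proof}

An \emph{$E$-solution} on an open set is a weak $H^1_{\rm loc}$ solution of $-(\nabla-iA)^2\psi=E\psi$. Testing the equation with $\phi^2\psi$, for a real Lipschitz function $\phi$ of compact support, gives
\begin{equation}\label{e-agmon}
\|(\nabla-iA)(\phi\psi)\|^2=E\|\phi\psi\|^2+\|\psi\nabla\phi\|^2 .
\end{equation}

Fix a small $E_*>0$ and put $I=[E_*,2E_*]$.

\begin{dfn}
A point $x\in\ZZ^d$ is \emph{$(\ell,m,E)$-good} if every $E$-solution on $\Lambda_{\ell+1}(x)$ satisfies
\[
\psi[x]\le e^{-m\ell}\max_{|y-x|\le\ell}\psi[y].
\]
Otherwise it is \emph{bad}. We say that $\mathcal S(\ell,m)$ holds if, whenever $|x-x'|>4\ell$,
\[
\PP\bigl(\text{for some $E\in I$, both $x$ and $x'$ are $(\ell,m,E)$-bad}\bigr)\le\ell^{-8d}.
\]
\end{dfn}

Goodness is gauge invariant and depends only on the noise in $\Lambda_{\ell+2}(x)$. The events just defined are projections of Borel sets, and so are measurable after completion.

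\begin{lem}\label{l-start}
If $E_*$ is small, then $\mathcal S(\ell_0,m_0)$ holds with $\ell_0=\lceil E_*^{-5}\rceil$ and $m_0=\sqrt{E_*}/4$.
\end{lem}

\begin{proof}
Write $\ell=\ell_0$ and $\kappa=2m_0$. By Lemma~\ref{l-lif}, $H_{\Lambda_\ell(x)}\ge3E_*$ with probability at least $1-\ell^{-8d}$. Assume this, and let $\psi$ be an $E$-solution with $E\in I$.

Take $\phi(y)=(e^{-\kappa|y-x|}-e^{-\kappa\ell})_+$. Its gradient has length at most $\kappa(\phi+e^{-\kappa\ell})$. By \eqref{e-agmon}, $2\kappa\|\phi\psi\|\le\|\psi\nabla\phi\|$, and hence
\[
\|\phi\psi\|\le e^{-\kappa\ell}\|\psi\|_{L^2(\Lambda_\ell(x))}.
\]
For small $E_*$ we have $\phi\ge1/2$ on $\Lambda_{1/2}(x)$ and $2(2\ell+1)^{d/2}\le e^{m_0\ell}$. So $x$ is good for all $E\in I$.
\end{proof}

\begin{lem}\label{l-step}
Let $E_*$ be small, $\ell\ge\ell_0$ an integer, and $m_0/2\le m\le1$. Then $\mathcal S(\ell,m)$ implies $\mathcal S(\ell^2,m-3\ell^{-1/2})$.
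\end{lem}

\begin{proof}
Put $L=\ell^2$ and $\eta=e^{-\sqrt\ell}$, and let $|x-x'|>4L$. We first remove two events.

The first is that, for some $E\in I$, there are ten $(\ell,m,E)$-bad points with mutual distances larger than $4\ell$, all within distance $L$ of $x$, or all within distance $L$ of $x'$. Grouping these points into five independent pairs, we see that its probability is at most $2(2L+1)^{10d}\ell^{-40d}\le\frac12L^{-8d}$.

Call an integer $r\in[0,L-3]$ \emph{$E$-resonant at $x$} if
\[
\dist\bigl(E,\spec H_{\Lambda_s(x)}\bigr)<\eta\qquad\text{for \emph{every} }s\in[r+2,r+3].
\]
The second event is that, for some $E\in I$, some $r$ is resonant at $x$ and some $r'$ is resonant at $x'$. In that case
\[
\int_{r'+2}^{r'+3}\sum_{E'}\int_{r+2}^{r+3}\Tr\chi_{[E'-2\eta,E'+2\eta]}(H_{\Lambda_s(x)})\,ds\,ds'\ge1 ,
\]
where $E'$ runs over the eigenvalues of $H_{\Lambda_{s'}(x')}$ in $[E_*/2,1]$. There are at most $CL^d$ of these, and they are independent of the operators centred at $x$. We apply Theorem~\ref{t-W} with $r+2$ in place of $L$ and sum over $r,r'$. Since $1/E_*\le\ell^{1/5}$, the second event has probability at most
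\[
CL^{2d+4}\exp\bigl(-\sqrt\ell+C(\sqrt\ell/E_*)^{2/3}\bigr)\le CL^{2d+4}\exp\bigl(-\ell^{1/2}+C\ell^{7/15}\bigr)\le\tfrac12L^{-8d}.
\]

Assume that neither event occurs, and fix $E\in I$. At one of the two points, say at $x$, no $r$ is resonant. Let $\psi$ be an $E$-solution on $\Lambda_{L+1}(x)$ and put $F(r)=\max_{|y-x|\le r}\psi[y]$.

Given $r\le L-3$, choose $s\in[r+2,r+3]$ with $\dist(E,\spec H_{\Lambda_s(x)})\ge\eta$. Let $\zeta\in C_c^\infty(\Lambda_{r+2}(x))$ equal $1$ on $\Lambda_{r+1}(x)$, with uniformly bounded first and second derivatives. Then
\[
(H_{\Lambda_s(x)}-E)\zeta\psi=-2\nabla\zeta\cdot(\nabla-iA)\psi-\psi\Delta\zeta .
\]
By \eqref{e-agmon}, the norm of the right side is at most $C$ times the norm of $\psi$ on $\Lambda_{r+5/2}(x)\setminus\Lambda_{r+1/2}(x)$. Therefore
\[
F(r)\le e^{2\sqrt\ell}\max_{r<|y-x|\le r+2}\psi[y].
\]
Put $r_j=j(\ell+2)$ for $0\le j\le\ell-2$, so that $r_j\le L$. If $j<\ell-2$ and the shell $r_j<|y-x|\le r_j+2$ contains no bad point, we get
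\[
F(r_j)\le e^{2\sqrt\ell-m\ell}F(r_{j+1}).
\]
All bad points within distance $L$ of $x$ lie in at most nine balls of radius $4\ell$. Each ball meets at most eight shells, and for these shells we use $F(r_j)\le F(r_{j+1})$. Since $m\ell\ge2\sqrt\ell$, we conclude that
\[
\psi[x]\le e^{-(\ell-74)(m\ell-2\sqrt\ell)}F(L)\le e^{-(m-3\ell^{-1/2})L}F(L).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-loc}]
For all $s,\delta>0$, the event $\sup_{\Lambda_s}|B|<\delta$ has positive probability. Indeed, the support of a centred Gaussian measure contains zero, and on a cube $B_0$ is a Cameron--Martin shift, as we saw in Lemma~\ref{l-ibp}. By independence, almost surely this event occurs in some translate of $\Lambda_s$. In the gauge (A1), truncated plane waves on such cubes give Weyl sequences for every $E\ge0$. Thus $\spec H=[0,\infty)$.

Put $\ell_{k+1}=\ell_k^2$. For small $E_*$ we have $3\sum_k\ell_k^{-1/2}\le m_0/2$. By Lemmas~\ref{l-start} and~\ref{l-step}, $\mathcal S(\ell_k,m)$ holds for all $k$ with $m=m_0/2$. The Borel--Cantelli lemma then shows the following, almost surely. For every $x_0\in\ZZ^d$, all large $k$, all $E\in I$ and all $x$ with
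\begin{equation}\label{e-ann}
4\ell_k<|x-x_0|\le12\ell_{k+1},
\end{equation}
one of the points $x_0,x$ is $(\ell_k,m,E)$-good.

Let $\psi\ne0$ be an $E$-solution on $\RR^d$, with $E\in I$ and $\psi[x]$ polynomially bounded. Choose $x_0$ with $\psi[x_0]>0$. For large $k$ the point $x_0$ is bad, so all points in \eqref{e-ann} are good. Let $R=|x-x_0|$ be large, and choose $k$ with $8\ell_k<R\le8\ell_{k+1}$. Starting from $x$, we can apply the inequality defining goodness $\lfloor R/(2\ell_k)\rfloor$ times without leaving \eqref{e-ann}. This gives
\[
\psi[x]\le C_\psi R^{C_\psi}e^{-mR/4}.
\]
So $\psi$ decays at a rate $c\sqrt E$, and it is an eigenfunction. By (A6) the spectrum in $I$ is pure point.

Finally let $E_*$ run through all small powers of $1/2$. Zero is not an eigenvalue, since an eigenfunction would have constant modulus by (A2).
\end{proof}

\section{Bounds on the spectral shift}\label{s-shift}

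We prove Proposition~\ref{p-shift}. As in the treatment of potentials in \cite{HKNSV}, we show that the difference of the semigroups is exponentially close to an operator of small rank.

Write $H=H_U(A)$ and $H'=H_{U'}(A')$, and put $\rho=2\sqrt\nu$. Let $H_\circ$ and $H'_\circ$ be the corresponding operators on $U\cap Z^{2\rho}$ and $U'\cap Z^{2\rho}$. Functions of all these operators are extended by zero to $L^2(\RR^d)$. We have
\[
e^{-H}=(4\pi)^{-1/2}\int_\RR e^{-t^2/4}\cos(t\sqrt H)\,dt ,
\]
and the times $|t|\ge\rho$ contribute at most $Ce^{-\nu}$ in norm.

Let $|t|<\rho$. By (A3), the cosines of $H$ and $H'$ agree on functions which vanish on $Z^\rho$. On functions which vanish outside $Z^\rho$, they agree with the cosines of $H_\circ$ and $H'_\circ$, respectively. Hence
\[
\bigl\|e^{-H}-e^{-H'}-(e^{-H_\circ}-e^{-H'_\circ})1_{Z^\rho}\bigr\|\le Ce^{-\nu}.
\]
By (A2), each of $H_\circ,H'_\circ$ has at most $C\nu^{d/2}|U\cap Z^{2\rho}|$ eigenvalues in $[0,\nu]$. So $e^{-H}-e^{-H'}$ is within $Ce^{-\nu}$ of an operator of rank $n\le C\nu^{d/2}|U\cap Z^{2\rho}|$.

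Let $s_j$ and $s_j'$ be the eigenvalues of $e^{-H}$ and $e^{-H'}$ in decreasing order. Weyl's inequality gives $s_{j+n}\le s_j'+Ce^{-\nu}$. Write $g(\mu)=h(e^{-\mu})$. The function $h$ is nondecreasing on $[0,1]$, with Lipschitz constant $C/\eps$. Thus
\[
h(s_{j+n})\le h(s_j')+C\eps^{-1}e^{-\nu}.
\]
By (A2), at most $C|U|$ of the numbers $h(s_j)$ are nonzero. Summation gives
\[
\Tr g(H)\le n+\Tr g(H')+C\eps^{-1}e^{-\nu}|U| .
\]
The same argument applies with $H$ and $H'$ exchanged. \qed

\section{Approximate deconvolution of the kernel}\label{s-dec}

It remains to prove Proposition~\ref{p-dec}. The function $\hat u$ may have real zeros and may decay faster than any power. We therefore divide by it only on a suitable set. Let $s(k)$ be the $(d-1)$st largest singular value of $\hat u(k)$.

\begin{lem}\label{l-cartan}
There is $C_1>0$ such that, for all large $K$,
\[
\bigl|\{k\in\RR^d: |k|\le K,\ s(k)<e^{-C_1K\log K}\}\bigr|\le K^{-2}.
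\]
\end{lem}

\begin{proof}
By (G3), some minor $p$ of order $d-1$ of $\hat u$ does not vanish identically. By (G2) it is entire, with $|p(\zeta)|\le Ce^{C|\zeta|}$. Since $\hat u$ is bounded on $\RR^d$, we have $|p(k)|\le Cs(k)$ there.

Fix a real $k_0$ with $|k_0|\le1$ and $p(k_0)\ne0$. For a unit vector $\vartheta\in\RR^d$, apply (A5) to $z\mapsto p(k_0+z\vartheta)/p(k_0)$, with $R=K+1$ and $\eta=cK^{-d-2}$. It gives $|p(k_0+z\vartheta)|\ge e^{-CK\log K}$ for all $z\in[0,R]$ outside a set of length $2\eta R$. In polar coordinates about $k_0$, the exceptional set has volume at most $C\eta R^d$. This is at most $K^{-2}$ if $c$ is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-dec}]
Put $v=\dot u$. These forms are closed, since they are the derivatives of the closed forms $u_t$, and they belong to $C_c^1$. So $\hat v$ is smooth and bounded, and the range of $\hat v(k)$ lies in $V_k$. Let
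\[
G=\{k: 0<|k|\le K,\ s(k)\ge e^{-C_1K\log K}\}.
\]
For $k\in G$ the map $\hat u(k)$ is onto $V_k$, and its Moore--Penrose inverse $\hat u(k)^+$ has norm $1/s(k)$. Define
\[
\hat\tau=1_G\,\hat u^+\hat v,\qquad \hat a=-i\,1_{G^c}\,|k|^{-2}\,\iota_k\hat v ,
\]
where $\iota_k$ is contraction with $k$. Both functions are conjugated under $k\mapsto-k$, so $\tau$ and $a$ are real. For $\beta\in V_k$ we have $k\wedge\iota_k\beta=|k|^2\beta$. Hence $\hat u\hat\tau+ik\wedge\hat a=\hat v$, which is the required decomposition. The claims about $\hat\tau$ are immediate.

For $a$ we have
\[
\|a\|_{H^1}^2\le C\int_{G^c}(1+|k|^{-2})\,|\hat v(k)|^2\,dk .
\]
The region $|k|>K$ contributes at most $CK^{-2}\|v\|^2_{H^1}$. By Lemma~\ref{l-cartan}, it suffices to show that the integrand is bounded on $G^c\setminus\{0\}$, uniformly in $K$.

If $\hat u(0)=0$, then $\hat v(0)=(2-d/2)\hat u(0)=0$. So $|\hat v(k)|\le C|k|$, and the integrand is bounded everywhere.

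Suppose that $\hat u(0)\neq0$. Dividing $k\wedge\hat u(k)=0$ by $|k|$ and letting $k\to0$ gives $\vartheta\wedge\hat u(0)=0$ for all $\vartheta$. This forces $d=2$. Then $s(k)=|\hat u(k)|$ is bounded below near zero. For large $K$, the set $G$ therefore contains a fixed punctured neighbourhood of zero, and outside this neighbourhood the integrand is bounded.
\end{proof}

\appendix
\section{Standard facts}

\noindent\textbf{(A1) Gauges.} A magnetic field $B$ has the potential $A(x)=\int_0^1t\,\iota_xB(tx)\,dt$, which satisfies $\sup_{\Lambda_s}|A|\le Cs\sup_{\Lambda_s}|B|$. Any other centre may be used as well. On a convex set, two potentials of $B$ differ by the differential of a $C^1$ function $\varphi$, and the corresponding operators are conjugate by $e^{i\varphi}$.

\smallskip\noindent\textbf{(A2) Diamagnetic inequalities.} We have $|\nabla|\psi||\le|(\nabla-iA)\psi|$, and the kernel of $e^{-tH_U(A)}$ is bounded in modulus by the free heat kernel \cite{Si}. Taking the trace at $t=1/E$ gives
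\[
\Tr\chi_{[0,E]}(H_U(A))\le C_dE^{d/2}|U| .
\]

\smallskip\noindent\textbf{(A3) Finite propagation speed.} The operators $\cos(t\sqrt{H_U(A)})$ propagate supports with speed at most one, see for instance \cite{Sik}. By uniqueness for the wave equation, $\cos(t\sqrt{H_U(A)})\psi$ depends, for $|t|<\rho$, only on the restrictions of $U$ and $A$ to the $\rho$-neighbourhood of $\supp\psi$.

\smallskip\noindent\textbf{(A4) Gaussian suprema.} For $a\in H^1(\RR^d)$ the field $a*W$ has a continuous version. Its supremum $Y$ in modulus over a unit cube satisfies
\[
\PP(Y>y)\le C\exp\bigl(-cy^2/\|a\|_{H^1}^2\bigr).
\]
This follows from Dudley's bound and the Borell--TIS inequality \cite{AT}, since the increments have standard deviation at most $\|\nabla a\|_2|x-x'|$.

\smallskip\noindent\textbf{(A5) Cartan's estimate} \cite[Lecture~11]{Le}. Let $F$ be entire, $F(0)=1$, $R>0$ and $0<\eta<1$. Then
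\[
\log|F(z)|\ge-C\log(2/\eta)\,\log\max_{|\zeta|\le2eR}|F(\zeta)|
\]
for all $|z|\le R$ outside discs whose radii sum to at most $\eta R$.

\smallskip\noindent\textbf{(A6) Generalized eigenfunctions.} For $A\in C^1$ the operator $H=H_{\RR^d}(A)$ is essentially selfadjoint on $C_c^\infty$ \cite{LS}, so square integrable solutions are eigenfunctions. By (A2), $(1+|x|)^{-d}e^{-H}$ is Hilbert--Schmidt. Hence, for spectrally almost every $E$, there is a nonzero $E$-solution with $\psi[x]$ polynomially bounded, see \cite[Sec.~C.5]{Si} and \cite{PSW}. If all such solutions with $E\in I$ are square integrable, the spectral measure on $I$ is carried by the countable set of eigenvalues.

\end{document}
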